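\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fH}{\mathfrak H}
\newcommand{\se}{\mathsf e}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Exact coalescence laws via a dilation identity]{Exact coalescence laws for O'Connell--Yor polymers and the directed landscape via a dilation identity}
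\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covariance identity of Rassoul-Agha, Shen, Zhang and Zheng for the O'Connell--Yor polymer loses its coalescence term at stationarity. We prove a second identity, generated by dilations of the environment, in which this term survives. We then obtain three results. (i) At every temperature, the coalescence probability converges under KPZ scaling. At stationarity the limit gives the law of the coalescence time of two semi-infinite geodesics in the directed landscape, and we express it through the two-point distribution of the stationary Airy process. (ii) We evaluate the small-separation constant for every strength of the Brownian terminal data. At stationarity it is $16/9$ times the second moment of the Pr\"ahofer--Spohn function. (iii) In Brownian last-passage percolation, the same constants give sharp asymptotics down to fixed separation.
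\end{abstract}

\maketitle

\section{Introduction}

The O'Connell--Yor polymer \cite{OY} is a semi-discrete model in the Kardar--Parisi--Zhang (KPZ) class with an explicit stationary version. Its zero-temperature limit is Brownian last-passage percolation (BLPP). Both models rescale to the directed landscape \cite{DOV,DZ,VW}.

A basic question about such models is how long two paths take to coalesce. In exponential last-passage percolation, Pimentel \cite{Pi16} related this time to exit points, and Basu, Sarkar and Sly \cite{BSS} showed that its tail has order $n^{-2/3}$. For the inverse-gamma polymer, this order was obtained up to logarithms in \cite{RSS}. These estimates identify neither the law nor the constant in its tail. Rahman and Vir\'ag \cite{RV} asked for the law of the coalescence point in the landscape.

Exact relations have come from Gaussian integration by parts. Building on Gu and Quastel \cite{GQ}, Rassoul-Agha, Shen, Zhang and Zheng \cite{RSZZ} expressed the spatial derivative of the free-energy covariance through a coalescence probability and an exit probability. For Brownian terminal data of strength $\al$, coalescence enters with the coefficient $1-\al^2$. The stationary case $\al=1$ is therefore reached only by differentiating the non-stationary covariance in $\al$, and explicit evaluation was left open.

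Zhang \cite{Zh} carried this identity to the landscape. There, geodesics at a small distance $x$ stay apart with probability asymptotic to $\lambda_\al x$, for a constant $\lambda_\al$ that \cite{Zh} does not evaluate. Gu, Quastel and Xian \cite{GQX} also obtained landscape identities. They computed the flat constant $\lambda_0$ from the Fredholm expansion of the Airy$_1$ process.

These identities all come from translating the environment. We also dilate it. This yields the stationary coalescence law in terms of the stationary process alone. Together with a flux count and a Gaussian interpolation, it yields $\lambda_\al$ for every $\al$.

\subsection{Point-to-line polymers and their scaling limit}

Fix $n\ge1$, $\al\ge0$ and $\be\in(0,\infty]$. Let $B_0,\dots,B_n$ be independent two-sided standard Brownian motions. A path from $(x,0)$ is a vector $\ga$ with $x=\ga_0\le\dots\le\ga_n$. It occupies $[\ga_i,\ga_{i+1}]$ on level $i$ and exits at $\ga_n$. Put
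\[
H(\ga)=\sum_{i=0}^{n-1}\bigl(B_i(\ga_{i+1})-B_i(\ga_i)\bigr),\qquad
\cH(\ga)=H(\ga)+\al B_n(\ga_n)-(\ga_n-\ga_0).
\]
For $\be<\infty$, let $F_x=\be^{-1}\log\int e^{\be\cH}\,d\ga_1\cdots d\ga_n$, and let $Q_x$ be the associated Gibbs measure. For $\be=\infty$, let $F_x=\max\cH$, and let $Q_x$ be the point mass at the maximizer, called the geodesic. This is the model of \cite{RSZZ} in absolute coordinates.

We write $\la\cdot\ra_x$ for the average over $\ga\sim Q_x$, and $\la\cdot\ra_{y,x}$ for the average over $(\eta,\ga)\sim Q_y\otimes Q_x$. Let $\tau$ be the first level $k\le n-1$ on which $[\eta_k,\eta_{k+1}]$ meets $[\ga_k,\ga_{k+1}]$, with $\tau=\infty$ if there is none. The first meeting takes place at the abscissa $X=\eta_\tau\vee\ga_\tau$. Define
\[
q_n^{\al,\be}(x)=\E\la\ind_{\{\tau=\infty\}}\ra_{0,x}.
\]

With $\psi$ the digamma function, set $\se(\vartheta)=-\be^{-1}(\psi(\vartheta/\be)+2\log\be)$, and $\se(\vartheta)=1/\vartheta$ if $\be=\infty$. The characteristic exit location and the fluctuation scale are
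\[
c_n=-n\,\se'(1),\qquad N=\bigl(n\,\se''(1)/2\bigr)^{1/3}.
\]
For $\be=\infty$ these are $n$ and $n^{1/3}$.

Let $\cL$ be the directed landscape and $f$ an independent two-sided Brownian motion of variance rate $2$. Put
\[
h_t(x)=\max_u\{\cL(x,0;u,t)+\al f(u)\},
\]
and let $\Gamma_t(x)$ be the rightmost maximizer. We omit $t$ when $t=1$. Define
\[
q_\al(x)=\PP\bigl(\Gamma(0)\ne\Gamma(x)\bigr),\qquad
\lambda_\al=\lim_{x\downarrow0}\frac{q_\al(x)}x,\qquad \mu_\al=\E h(0).
\]
Thus $\mu_\al$ is the mean of the Chhita--Ferrari--Spohn distribution \cite{CFS}. In particular $\mu_1=0$, and $\mu_0$ is $2^{-2/3}$ times the GOE Tracy--Widom mean.

For $\al=1$, the process $\cA=h$ is the stationary Airy process, whose finite-dimensional distributions are known in closed form \cite{BFP}. The exit $\Gamma(0)$ then has the Pr\"ahofer--Spohn density \cite{Pi22}, with second moment $\sigma^2\approx0.5105$ \cite{PS}. Finally, $T_x$ denotes the coalescence time of the zero-direction semi-infinite geodesics from $(0,0)$ and $(x,0)$.

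\subsection{Main results}

\begin{theorem}[Translation and dilation identities]\label{finite}
Let $y_1,\dots,y_d,w\in\R$, and let $\varphi\in C^1(\R^d)$ have bounded gradient. Denote by $\Phi$ and $\Phi_j$ the values of $\varphi$ and $\partial_j\varphi$ at $(F_{y_i}-\al B_n(w))_{i\le d}$. For every $\be\in(0,\infty]$ and $a,b\in\R$,
\begin{multline}\label{trans}
\E[\Phi\,(F_b-F_a)]=\frac12\sum_j\int_a^b\E\Bigl[\Phi_j\Bigl\la\sgn(y_j-z)\bigl(1+(\al^2-1)\ind_{\{\tau=\infty\}}\bigr)\\
+\al^2\sgn(\ga_n-w)\Bigr\ra_{y_j,z}\Bigr]dz.
\end{multline}
If $w=0$, then also
\begin{equation}\label{dil}
\Cov\bigl(\Phi,\la\ga_n-\cH(\ga)\ra_0\bigr)=\sum_j\sgn(y_j)\,
\E\Bigl[\Phi_j\bigl\la X\ind_{\{\tau<\infty\}}+\al^2(\eta_n\wedge\ga_n)^+\ind_{\{\tau=\infty\}}\bigr\ra_{y_j,0}\Bigr].
\end{equation}
\end{theorem}

For linear $\varphi$, identity \eqref{trans} is the integrated form of \cite[Theorem~1.1]{RSZZ}. For $\al=1$ it is \cite[Proposition~1.8]{RSZZ}, and \cite{GQX} has a version for deterministic terminal data. The new identity is \eqref{dil}. It records where the polymers meet, and it does not degenerate at $\al=1$.

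\begin{theorem}[The limiting coalescence law]\label{law}
\leavevmode
\begin{enumerate}
\item[(a)] For all $\al\ge0$, $\be\in(0,\infty]$ and $x>0$, we have $q_n^{\al,\be}(2N^2x)\to q_\al(x)$ as $n\to\infty$.
\item[(b)] The integral
\[
W(x)=\int_\R\E\Bigl[\cA(u)\bigl(\cA(u+x)-\cA(u)\bigr)^2\Bigr]du
\]
converges absolutely and defines a $C^2$ function on $(0,\infty)$. For $x,t>0$,
\begin{equation}\label{explicit}
\PP(T_x>t)=q_1(xt^{-2/3}),\qquad q_1(x)=\tfrac12W'(x)-\tfrac13xW''(x).
\end{equation}
Moreover, $\E[T_x\wedge1]=\frac12W'(x)=2\Cov(\cA(x)-\cA(0),\Gamma(0))$, where $\al=1$.
\end{enumerate}
\end{theorem}

The case $\be=\infty$ of (a) and the first equality in \eqref{explicit} are from \cite{Zh}.

\begin{theorem}[Sharp constants]\label{const}
\leavevmode
\begin{enumerate}
\item[(a)] We have
\[
\lambda_\al=\frac{4\mu_\al}{3(\al^2-1)}\quad(\al\ne1),\qquad
\lambda_1=\frac{16}9\sigma^2\approx0.9076.
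\]
In particular, $\PP(T_x>t)\sim\frac{16}9\sigma^2\,x\,t^{-2/3}$ as $t\to\infty$.
\item[(b)] If $\inf_nx_n>0$ and $x_n=o(n^{2/3})$, then for every $\al\ge0$,
\[
q_n^{\al,\infty}(x_n)\sim\tfrac12\lambda_\al\,x_n\,n^{-2/3}.
\]
\end{enumerate}
\end{theorem}

At $\al=0$, part (a) recovers \cite[Proposition~2.2]{GQX} without a Fredholm expansion. Its formal limit $\al\to\infty$ is Groeneboom's relation between the mean maximum of Brownian motion with parabolic drift and the density of vertices of its concave majorant \cite{Gr}. Part (b) includes every fixed separation, a regime that convergence to the landscape does not control. It rests on another exact formula.

\begin{proposition}[Vertical neighbors]\label{vert}
Let $\be=\infty$, and write $\ell_n=\E F_0$ for the model with $n$ levels. Let $p_n$ be the probability that the geodesics from $(0,0)$ and $(0,1)$ have different exits. For $n\ge2$,
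\[
\ell_n-\ell_{n-1}=1+\tfrac12(\al^2-1)\,p_n .
\]
\end{proposition}

\begin{remark}
We prove Theorem~\ref{const}(b) only at zero temperature. For $\be<\infty$ we obtain the constant only by letting $n\to\infty$ first and then sending the scaled separation to zero. We also do not determine the joint law of the time and position of coalescence.
\end{remark}

\subsection{Proof strategy}

\noindent(1) \emph{Symmetries of the noise.} Translations and dilations preserve white noise. Differentiating along either group pairs two replicas. The path switching of \cite{RSZZ} leaves only their first meeting point.

\smallskip\noindent(2) \emph{Scaling.} Near the characteristic direction, a dilation acts as a shear, and $X/n$ becomes the coalescence time. This leads to \eqref{explicit}.

\smallskip\noindent(3) \emph{Upper bound.} Proposition~\ref{vert} telescopes along a vertical segment. Geodesics from a horizontal segment must cross it, which bounds the number of their exits.

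\smallskip\noindent(4) \emph{Lower bound.} We interpolate between $h_t$ and a Brownian motion, as in the Sudakov--Fernique inequality and its Stein-kernel form \cite{NPV}. Mass transport bounds the resulting error by $\lambda_\al$. At $\al=1$, a second interpolation identifies the constant with $\frac{16}9\sigma^2$.

\medskip\noindent\textbf{Notation and quoted results.}
The symbol $\Xi$ denotes a nonnegative random variable with all moments finite, which may change between occurrences. Put $J_t(y,z)=\ind\{\Gamma_t(y)\ne\Gamma_t(z)\}$. The scaled exit, terminal data and free energy are
\[
u=\frac{\ga_n-c_n}{2N^2},\quad f_n(v)=\frac{B_n(c_n+2N^2v)-B_n(c_n)}N,\quad
\hat F(x)=\frac{F_{2N^2x}-\al B_n(c_n)-n\se(1)}N .
\]
Note that $f_n$ has the law of $f$. We use the following facts.

\begin{enumerate}
\item[(I1)] \cite[Lemmas~2.4--2.7 and the proof of Lemma~2.6]{RSZZ}. The BLPP geodesic from a fixed point is a.s.\ unique and satisfies $\ga_0<\dots<\ga_n$. Geodesics from fixed $y<x$ a.s.\ satisfy $\eta_i\ne\ga_{i-1}$ for all $i$. As $\be\to\infty$, $F_x$ converges in every $L^p$ and $Q_x$ converges weakly a.s. By uniqueness, two geodesics from fixed points meet exactly when their exits agree.

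\item[(I2)] \cite{OY,SV}. For $\al=1$, the free energy on any level has standard Brownian increments. With terminal reward $B_n(\ga_n)-B_n(c)-\vartheta\ga_n$, where $c,\vartheta>0$, the free energy from $(0,0)$ has mean $n\se(\vartheta)$ and variance $\E\la|\ga_n-c|\ra_0$. General $\be$ follows from $\be=1$ by Brownian scaling and (I1).

\item[(I3)] \cite[Lemma~10.2 and Corollary~10.7]{DOV}. The landscape satisfies metric composition and has independent increments. It is invariant under translation, reflection, shear and $1{:}2{:}3$ scaling. Its growth bound gives $|h_t(x)|+|\Gamma_t(x)|\le\Xi(1+|x|)$ for fixed $t$, locally uniformly in $\al$.

\item[(I4)] \cite[Section~1, Proposition~2.3, Corollary~2.4 and its proof]{Zh}. The exit and geodesic for $h_t(x)$ are a.s.\ unique for fixed $x$. The function $q_\al$ is concave. The function $\Gamma$ is a nondecreasing step function whose jumps have intensity $\lambda_\al\in(0,\infty)$. For fixed $y,z$, the indicator $J_t(y,z)$ converges a.s.\ along any sequence $\al\to1$ to its value at $\al=1$. Finally, $\PP(T_x>t)=q_1(xt^{-2/3})$.

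\item[(I5)] \cite[Lemma~3.1 and Section~4]{Zh}. For $\be=\infty$, the values of $\hat F$ and the scaled exits from finitely many points converge in law to those of $h$ and $\Gamma$, jointly with the terminal data. The law of $\Gamma(x)$ has no atoms, and the meeting probabilities converge. The indicators $\ind_{\{\tau=\infty\}}$ therefore converge jointly to $J$: in a Skorokhod coupling their lower limit is at least $J$, and their means converge.

\item[(I6)] \cite[Theorem~5.3]{VW}; see also \cite{DZ}. For $\be<\infty$, let $P_n(x,r)$ be the free energy for $H(\ga)-(r-x)$ over paths with $\ga_0=x$ and $\ga_n=r$. Then $\mathcal S_n(x,u)=N^{-1}[P_n(2N^2x,c_n+2N^2u)-n\se(1)]$ converges in law, locally uniformly, to $\cL(x,0;u,1)$.
\end{enumerate}

Theorem~\ref{finite} is proved in Section~\ref{s:finite} and Theorem~\ref{law} in Section~\ref{s:law}. Proposition~\ref{vert} and Theorem~\ref{const} occupy Sections~\ref{s:upper}--\ref{s:done}. The appendices contain the moment estimates.

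\section{Proofs of the main results}

\subsection{Generators and a weighted switching identity}

Let $\mathsf W$ be the isonormal process on $\fH=L^2(\{0,\dots,n\}\times\R)$ that generates the $B_i$, and let $D$ be the Malliavin derivative \cite{Nu}. For an orthogonal map $U$ of $\fH$, let $G^U$ be the functional obtained from $G$ by replacing every $\mathsf W(g)$ with $\mathsf W(Ug)$. The next lemma is a standard property of second quantization.

\begin{lemma}\label{gen}
Let $(U_\eps)$ be a strongly continuous orthogonal group with generator $A$. Suppose that $\Phi,G\in\mathbb D^{1,2}$, that $DG$ lies a.s.\ in the domain of $A$, and that $\E\|A\,DG\|^2<\infty$. Then
\[
\frac d{d\eps}\Big|_{\eps=0}\E[\Phi\,G^{U_\eps}]=\E\,(D\Phi,A\,DG)_\fH .
\]
\end{lemma}

\begin{proof}
Let $\phi_k,g_k$ be the symmetric chaos kernels of $\Phi,G$, so that $\E[\Phi G^{U_\eps}]=\sum_kk!\,(\phi_k,U_\eps^{\otimes k}g_k)$. Let $A_1$ denote $A$ acting on the first variable. The hypothesis says that $g_k$ is in its domain and that $\sum_kk\,k!\,\|A_1g_k\|^2<\infty$. By symmetry, the $k$th summand has derivative $k\,k!\,(\phi_k,A_1g_k)$ at zero. Its difference quotients are bounded by $k\,k!\,\|\phi_k\|\|A_1g_k\|$, which is summable by Cauchy--Schwarz. The sum of the derivatives is $\E(D\Phi,A\,DG)_\fH$.
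\end{proof}

We use the translations $B_i(r)\mapsto B_i(r+\eps)-B_i(\eps)$ and the dilations $B_i(r)\mapsto e^{-\eps/2}B_i(e^\eps r)$. On each level their generators are $Ag=-vg'-\frac12v'g$, with $v(r)=1$ and $v(r)=r$ respectively. As a distribution,
\[
A\ind_{[a,b]}=v(b)\delta_b-v(a)\delta_a-\tfrac12v'\ind_{[a,b]}.
\]
Let $\mathfrak D_i$ be the pairing of $\ind_{[\eta_i,\eta_{i+1}]}$ with $A\ind_{[\ga_i,\ga_{i+1}]}$. It vanishes if the two intervals are disjoint. If they overlap and have distinct endpoints, then
\begin{equation}\label{pair}
2\mathfrak D_i=v(\eta_i\vee\ga_i)\sgn(\eta_i-\ga_i)+v(\eta_{i+1}\wedge\ga_{i+1})\sgn(\eta_{i+1}-\ga_{i+1}).
\end{equation}
The formula also holds when the left endpoints coincide at a zero of $v$.

The following is a weighted form of \cite[Lemma~2.2]{RSZZ}.

\begin{lemma}\label{switch}
Let $\be<\infty$ and $y\ne x$, and let $\chi$ be antisymmetric with $\chi(\eta_n,\ga_n)$ integrable. Then
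\[
\Bigl\la\sum_{i<n}\mathfrak D_i\Bigr\ra_{y,x}=\tfrac12\sgn(y-x)\la v(X)\ind_{\{\tau<\infty\}}\ra_{y,x},\qquad
\la\chi(\eta_n,\ga_n)\ind_{\{\tau<\infty\}}\ra_{y,x}=0 .
\]
\end{lemma}

\begin{proof}
On $\{\tau=k\}$, exchange $(\eta_i)_{i>k}$ with $(\ga_i)_{i>k}$. Since $\eta_k\vee\ga_k\le\eta_{k+1}\wedge\ga_{k+1}$, this is an involution of $\{\tau=k\}$. It preserves Lebesgue measure and $\cH(\eta)+\cH(\ga)$, hence $Q_y\otimes Q_x$. It changes the sign of $\chi$, of $\mathfrak D_i$ for $i>k$, and of the second term of \eqref{pair} for $i=k$. Levels below $k$ contribute nothing. The remaining term is $\frac12v(X)\sgn(y-x)$.
\end{proof}

\subsection{The two identities}\label{s:finite}

\begin{proof}[Proof of Theorem~\ref{finite}]
First let $\be<\infty$. By Lemma~\ref{reg}, the derivative of $F_y-\al B_n(w)$ is $\la\ind_{[\eta_i,\eta_{i+1}]}\ra_y$ on level $i<n$. On level $n$ it is $\al\la\ind_{(-\infty,\eta_n]}-\ind_{(-\infty,w]}\ra_y$. The same lemma verifies the hypotheses of Lemma~\ref{gen} for both choices of $G$ below, and it justifies differentiation under the expectation.

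For \eqref{trans}, take translations and $G=\int_a^b(F_z-\al B_n(z))\,dz$. Translating the noise shifts both limits of integration. The left side in Lemma~\ref{gen} is therefore
\[
\E[\Phi(F_b-F_a)]-\al\,\E[\Phi(B_n(b)-B_n(a))].
\]
Expand $D\Phi$ by the chain rule. For fixed $j$ and $z$, the levels $i<n$ contribute $\sum_i\mathfrak D_i$ to the right side. Level $n$ contributes
\[
\al^2\bigl(\ind_{\{\ga_n<\eta_n\}}-\ind_{\{\ga_n<w\}}\bigr)-\al^2\bigl(\ind_{\{z<\eta_n\}}-\ind_{\{z<w\}}\bigr).
\]
By Gaussian integration by parts, the second bracket accounts exactly for the term with $B_n(b)-B_n(a)$. The first bracket gives $\frac{\al^2}2(\sgn(\eta_n-\ga_n)+\sgn(\ga_n-w))$. On $\{\tau=\infty\}$ we have $\sgn(\eta_n-\ga_n)=\sgn(y_j-z)$. Lemma~\ref{switch} with $v=1$ now gives \eqref{trans}.

For \eqref{dil}, take dilations and $G=F_0$. A change of variables gives
\[
G^{U_\eps}=\frac1\be\log\int\exp\Bigl\{\be\bigl(e^{-\eps/2}(\cH(\ga)+\ga_n)-e^{-\eps}\ga_n\bigr)\Bigr\}d\ga-\frac{n\eps}\be .
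\]
Its derivative at zero is $\frac12\la\ga_n-\cH\ra_0-n/\be$. This has mean zero, because the law of $G^{U_\eps}$ does not depend on $\eps$. The left side in Lemma~\ref{gen} is thus half the left side of \eqref{dil}.

On the right, the bulk again contributes $\sum_i\mathfrak D_i$. Since $v(0)=0$, formula \eqref{pair} shows that level $n$ contributes $\frac{\al^2}2(\eta_n\wedge\ga_n)^+\sgn(\eta_n-\ga_n)$. If $y_j\ne0$, apply Lemma~\ref{switch}. If $y_j=0$, the whole expression is antisymmetric in the two replicas and has average zero. This proves \eqref{dil}.

Finally let $\be\to\infty$. By (I1), $\tau$ is a.s.\ locally constant near the limiting pair of geodesics, so $X\ind_{\{\tau<\infty\}}$ is continuous there. The law of $\ga_n-z$ does not depend on $z$, so $\PP(\ga_n=w)=0$ for almost every $z$. The bounds of Lemma~\ref{reg} are uniform in $\be\ge1$, and both identities pass to the limit.
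\end{proof}

When $\Phi$ depends only on increments, $\sum_j\Phi_j=0$ and the last term of \eqref{trans} drops out. Taking $\Phi=F_x-F_0$ with $x>0$ gives
\begin{equation}\label{vario}
\E(F_x-F_0)^2=x+(\al^2-1)\int_0^xq_n^{\al,\be}(z)\,dz .
\end{equation}
Taking truncations of $(F_x-F_0)^3$ gives $\E(F_x-F_0)^4\le3(1\vee\al^2)^2x^2$. By Kolmogorov's chaining bound, every interval $I$ satisfies
\begin{equation}\label{osc}
\E\sup_{z,z'\in I}|F_z-F_{z'}|^4\le C_\al|I|^2 ,
\end{equation}
uniformly in $n$ and $\be$.

\subsection{The identities in the directed landscape}

\begin{proposition}\label{limit}
Let $\varphi\in C^1(\R^d)$ have polynomially bounded gradient. Denote by $\Phi^t$ and $\Phi_j^t$ the values of $\varphi$ and $\partial_j\varphi$ at $(h_t(y_i)-\al f(w))_{i\le d}$. Then
\begin{multline}\label{A}
\E[\Phi^t(h_t(b)-h_t(a))]=\sum_j\int_a^b\E\Bigl[\Phi^t_j\Bigl(\sgn(y_j-z)\bigl(1+(\al^2-1)J_t(y_j,z)\bigr)\\
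+\al^2\sgn(\Gamma_t(z)-w)\Bigr)\Bigr]dz .
\end{multline}
If $\al=1$ and $\varphi$ depends only on differences of its arguments, then
\begin{equation}\label{B}
2\,\E[\Phi^t(\Gamma_t(z)-z)]=\sum_j\sgn(y_j-z)\int_0^t\E[\Phi_j^sJ_s(y_j,z)]\,ds .
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $t=1$. By a cutoff and the moment bounds, we may assume that $\varphi$ and its gradient are bounded. We take limits from $\be=\infty$. Identity \eqref{A} follows from \eqref{trans} and (I5), with uniform integrability supplied by \eqref{osc}.

For \eqref{B}, translate so that $z=0$. Apply \eqref{dil} with $\Phi=\varphi(\hat F(y_1),\dots,\hat F(y_d))$ and divide by $n^{2/3}$. Here $\la\cH\ra_0=F_0$, and $\Var F_0=O(n)$ by Lemma~\ref{kpz}. The left side therefore tends to $2\Cov(\Phi^1,\Gamma(0))$. By reflection, $\E\Gamma(0)=0$.

By (I2), the first $k$ steps of the geodesics are the geodesics of a stationary model with $k$ levels, and that model has the same free-energy increments on level $0$. Lemma~\ref{kpz} gives $\E|\ga_k-k|=O(n^{2/3})$ when $k/n$ is bounded below. Since $\ga_k$ increases in $k$, it follows that $\E\max_k|\ga_k-k|=o(n)$. The same holds for $\eta$. Consequently the bracket on the right of \eqref{dil} equals
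\[
\tau\wedge n+o(n)=n\int_0^1\ind\{\tau\ge\lceil sn\rceil\}\,ds+o(n)\qquad\text{in }L^1 .
\]
The event in the integral is non-meeting in the model with $\lceil sn\rceil$ levels. Apply (I5) to that model for each $s$, and use bounded convergence. The chain rule contributes a factor $n^{-1/3}$, so the right side tends to that of \eqref{B}.
\end{proof}

\subsection{The limiting law}\label{s:law}

\begin{proof}[Proof of Theorem~\ref{law}(b)]
Let $\al=1$ and $\Delta=h(x)-h(0)$. Put
\[
M(x)=\E[T_x\wedge1]=\int_0^1q_1(xs^{-2/3})\,ds,\qquad M(0)=0 .
\]
For $0\le z\le x$, identity \eqref{B} and $\E\Delta=0$ give
\begin{equation}\label{cov}
2\,\E[\Delta\,\Gamma(z)]=M(z)+M(x-z).
\end{equation}
Next apply \eqref{A} on $[0,x]$ with $\Phi^1=(h(0)-f(w))\Delta$. Since $h(0)-f(w)$ and $\Delta$ are centered,
\[
\E[(h(0)-f(w))\Delta^2]=\int_0^x\E\bigl[\Delta\bigl(\sgn(\Gamma(z)-w)+\sgn w\bigr)\bigr]dz .
\]
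By translation invariance, the left side is the integrand of $W(x)$ at $u=-w$. The function $w\mapsto\sgn(\Gamma-w)+\sgn w$ has integral $2\Gamma$ and $L^1$ norm $2|\Gamma|$. Fubini's theorem and \eqref{cov} therefore give absolute convergence and
\[
W(x)=2\int_0^xM(z)\,dz .
\]
Finally, $M(x)=\frac32x^{3/2}\int_x^\infty q_1(r)r^{-5/2}dr$, and $q_1$ is continuous. Hence $M\in C^1(0,\infty)$ and $q_1=M-\frac23xM'$, which is \eqref{explicit}. The covariance formula is \eqref{cov} at $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}(a)]
By (I5) we may assume $\be<\infty$. Write $\hat q_n(x)=q_n^{\al,\be}(2N^2x)$. Lemma~\ref{switch} shows that the exit law of $Q_x$ is stochastically increasing in $x$, and that $q_n^{\al,\be}(x)=\E\la\sgn(\ga_n-\eta_n)\ra_{0,x}$ for $x>0$. Thus $\hat q_n$ is nondecreasing. Since $q_\al$ is continuous, it suffices to prove $\int_0^x\hat q_n\to\int_0^xq_\al$ for all $x>0$.

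Choose a coupling in which $f_n=f$ and (I6) holds a.s. The scaled exit from $2N^2x$ has density proportional to $\exp\{\be N(\mathcal S_n(x,u)+\al f(u))\}$. The normalizing integral is $\exp\{\be N(\hat F(x)+o(1))\}$. By Lemma~\ref{kpz} and Markov's inequality, the mass of $\{|u|>R\}$ tends to zero in probability as $R\to\infty$, uniformly in large $n$. Laplace's method on $[-R,R]$ then shows that, in probability, $\hat F(x)\to h(x)$ and the exit law converges to $\delta_{\Gamma(x)}$.

Let $\Delta_n=\hat F(x)-\hat F(0)$ and $\Delta=h(x)-h(0)$. By \eqref{vario} and \eqref{A},
\begin{equation}\label{two}
\E\Delta_n^2=2x+2(\al^2-1)\int_0^x\hat q_n,\qquad
\E\Delta^2=2x+2(\al^2-1)\int_0^xq_\al .
\end{equation}
The variables $\Delta_n$ are bounded in $L^4$ by \eqref{osc}. Hence $\E\Delta_n^2\to\E\Delta^2$, which settles $\al\ne1$.

For $\al=1$, differentiate \eqref{two} in $\al$, as in \cite[Corollary~1.11]{RSZZ}. The integrals are continuous at $\al=1$, by dominated convergence and (I4). We obtain
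\[
2\int_0^x\hat q_n=\E\bigl[\Delta_n\bigl(\la f(u)\ra_{2N^2x}-\la f(u)\ra_0\bigr)\bigr],\qquad
2\int_0^xq_1=\E\bigl[\Delta\bigl(f(\Gamma(x))-f(\Gamma(0))\bigr)\bigr].
\]
We have $|f(u)|\le\Xi(1+|u|)^{3/4}$, and $\la|u|\ra$ is bounded in $L^2$. So the quenched averages converge in probability to $f(\Gamma(x))$ and $f(\Gamma(0))$, and they are bounded in $L^2$. Together with the $L^4$ bound on $\Delta_n$, this gives convergence of the expectations.
\end{proof}

\subsection{Vertical neighbors and the upper bound}\label{s:upper}

Here $\be=\infty$. Let $F_{z,k}$ and $R(z,k)$ be the passage value and the rightmost optimal exit from $(z,k)$ to level $n$.

\begin{proof}[Proof of Proposition~\ref{vert}]
Put $g(z)=F_{z,1}$ and $S(z)=B_0(z)+g(z)-z$. The process
\[
Y(z)=F_{z,0}-F_{z,1}=\sup_{r\ge z}S(r)-S(z)
\]
is stationary, with mean $\ell_n-\ell_{n-1}$. Write $Y=Y(0)$. By (I1), $Y>0$ a.s., and the supremum is attained only at the first jump $r^*$ of the geodesic from $(0,0)$.

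The function $R(\cdot,1)$ is a.s.\ constant near $r^*$ and near $0$. Indeed, the geodesic from either point is unique, and its first segment has positive length. By compactness, geodesics from nearby points converge to it, so they meet it on level $1$ and have the same exit. In particular $q_{n-1}^{\al,\infty}(0+)=0$.

For $0<s<1$, let $\Delta_s=S(0)-S(-s)$, and let $O_s$ be the oscillation of $S$ on $[-s,0]$. If $Y>O_s$, then $Y(-s)=Y+\Delta_s$. Otherwise both sides are at most $2O_s$ in absolute value. By \eqref{osc}, $\E O_s^4=O(s^2)$, so $\E[O_s^2;Y\le O_s]=o(s)$. Stationarity of $Y(\cdot)^2$ now yields
\begin{equation}\label{ito}
2\,\E[Y\Delta_s]+\E\Delta_s^2=o(s).
\end{equation}
By \eqref{vario}, $\E\Delta_s^2=2s+o(s)$. Since $B_0(-s)$ is independent of $Y$,
\[
\E[Y\Delta_s]=-s\,\E Y+\E[Y(g(0)-g(-s))].
\]

Given $B_0$, the variable $Y$ is a function of the increments of $g$ on $[0,\infty)$. Replace its supremum by a soft maximum over a finite grid, and apply \eqref{trans} to the model with $n-1$ levels. As the approximation is removed, the weights concentrate at $r^*$. Local constancy of $R(\cdot,1)$ gives
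\begin{align*}
\E[Y(g(0)-g(-s))]&=\frac{\al^2-1}2\int_{-s}^0\Bigl(\PP\bigl(R(r^*,1)\ne R(z,1)\bigr)-\PP\bigl(R(0,1)\ne R(z,1)\bigr)\Bigr)dz\\
&=\frac{\al^2-1}2\,p_n\,s+o(s),
\end{align*}
because $R(r^*,1)=R(0,0)$. Substitute these expansions in \eqref{ito}.
\end{proof}

Define
\[
\Lambda_\al=\frac{4\mu_\al}{3(\al^2-1)}\quad(\al\ne1),\qquad
\Lambda_1=\frac23\,\E f(\Gamma(0))\quad(\al=1).
\]

\begin{proposition}\label{upper}
If $\inf_nx_n>0$ and $x_n=o(n)$, then
\[
\limsup_{n\to\infty}\ \frac{n^{2/3}}{x_n}\,q_n^{\al,\infty}(x_n)\le\frac12\Lambda_\al .
\]
Consequently $\lambda_\al\le\Lambda_\al$.
\end{proposition}

\begin{proof}
Fix $\rho,\eps\in(0,\frac12)$ and let $k=\lfloor\rho n\rfloor$.

\emph{Step 1: the vertical flux.} We claim that
\begin{equation}\label{flux}
\sum_{j<k}p_{n-j}\le\Bigl(\tfrac32\Lambda_\al\bigl(1-(1-\rho)^{1/3}\bigr)+o(1)\Bigr)n^{1/3}.
\end{equation}
By (I5) and Lemma~\ref{kpz}, $\ell_n=n+(\mu_\al+o(1))n^{1/3}$. For $\al\ne1$, the sum equals $2(\ell_n-\ell_{n-k}-k)/(\al^2-1)$, and \eqref{flux} follows.

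At $\al=1$ we have $\ell_n=n$. Unique exits that differ at $\al=1$ still differ for nearby $\al$. By Fatou's lemma, the sum is therefore at most $\partial_\al(\ell_n-\ell_{n-k})|_{\al=1}$. Moreover,
\[
\partial_\al\ell_n|_{\al=1}=\E B_n(\ga_n)=n^{1/3}\,\E f_n(u)=\bigl(\tfrac32\Lambda_1+o(1)\bigr)n^{1/3},
\]
again by (I5) and Lemma~\ref{kpz}. This proves \eqref{flux}.

\emph{Step 2: slow geodesics are rare.} We claim that the geodesic from $(0,0)$ satisfies
\begin{equation}\label{slow}
\PP\bigl(\ga_k<(1-\eps)k\bigr)=O(1/n).
\end{equation}
Let $\delta=\eps/2$, and let $L$ be the maximum of $H(\ga)-(1+\delta)\ga_k$ over paths from $(0,0)$ with $k$ levels. On the event in \eqref{slow},
\[
F_0\le L+\delta(1-\eps)k+\sup_{0\le z\le k}F_{z,k}.
\]
By Brownian scaling, $(1+\delta)L$ has the law of the passage value with $\al=0$ and $k$ levels. Lemma~\ref{kpz} and \eqref{osc} show that $F_0$, $L$ and the supremum equal $n$, $k/(1+\delta)$ and $n-k$ respectively, up to errors of order $\sqrt n$ in $L^2$. Since $(1+\delta)^{-1}+\delta(1-\eps)\le1-\eps^2/4$, Chebyshev's inequality gives \eqref{slow}.

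\emph{Step 3: counting exits.} Let $I=\lfloor(1-\eps)k/x_n\rfloor$. By \eqref{slow}, outside an event of probability $O(1/n)$, the geodesic from $(-Ix_n,0)$ has $\ga_k\ge0$. Geodesics are ordered, so each one from $(-ix_n,0)$, $0\le i\le I$, then passes through a point $(0,j)$ with $j<k$. By uniqueness its exit is $R(0,j)$. These exits are monotone in $i$. The number of their changes is thus at most the number of $j<k$ with $R(0,j)\ne R(0,j+1)$. Taking expectations,
\[
I\,q_n^{\al,\infty}(x_n)\le\sum_{j<k}p_{n-j}+O(I/n).
\]
Insert \eqref{flux}, let $n\to\infty$, and then let $\rho,\eps\to0$. This proves the first assertion. The choice $x_n=2xn^{2/3}$ and (I5) give $q_\al(x)\le\Lambda_\al x$.
\end{proof}

\subsection{Gaussian interpolation and mass transport}

Fix $s,t>0$ and $b\ge1$, and let $\tilde f$ be an independent copy of $f$. The process $\cL(0,-s;u,0)+u^2/s$ is stationary in $u$ and independent of $(h_t,\Gamma_t,f)$. For $0\le r\le1$, put
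\[
Z_r(u)=\cL(0,-s;u,0)+r\bigl(h_t(u)-h_t(0)\bigr)+\sqrt{1-r^2}\,\tilde f(u),\qquad
\Psi_r=\frac1b\log\int e^{bZ_r(u)}du .
\]
Let $\nu_r$ be the probability measure with density proportional to $e^{bZ_r}$. Define
\[
\kappa_t(u,v)=\int_u^v\bigl(J_t(u,z)+J_t(v,z)\bigr)dz,\qquad
K_\al(t)=b\int_0^1r\,\E\iint_{u<v}\kappa_t(u,v)\,\nu_r(du)\nu_r(dv)\,dr .
\]
By (I3), $|Z_r(u)+u^2/s|\le\Xi(1+|u|)$. Hence $\Psi_r$ and each moment of $\nu_r$ are bounded by some $\Xi$, uniformly in $r$ and $b$. Also $0\le\kappa_t(u,v)\le2(v-u)$. These bounds justify the dominated convergence used below.

\begin{lemma}\label{mt}
We have $0\le K_\al(t)\le\frac s4\lambda_\al t^{-2/3}$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the jump set of $\Gamma_t$, which has intensity $\lambda_\al t^{-2/3}$. For $u<v$ outside $\mathcal Z$,
\[
\kappa_t(u,v)\le(v-u)\,\#\bigl(\mathcal Z\cap(u,v)\bigr).
\]
Indeed, equality holds if there is at most one jump, and otherwise $\kappa_t\le2(v-u)$ suffices.

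Let $\nu^y$ have density proportional to $\exp\{b(Z_r(u)+2uy/s)\}$, and set
\[
\theta(y,z)=\partial_y\,\nu^y\bigl((z,\infty)\bigr)=\frac{2b}s\iint_{u<z<v}(v-u)\,\nu^y(du)\nu^y(dv)\ge0 .
\]
Then $\int_\R\theta(y,z)\,dy\le1$ and $b\iint_{u<v}\kappa_t\,d\nu_rd\nu_r\le\frac s2\sum_{z\in\mathcal Z}\theta(0,z)$.

The density of $\nu^y$ is proportional to the exponential of $b[Z_r(u)+u^2/s-(u-y)^2/s]$. The increments of $Z_r(u)+u^2/s$ are jointly stationary with $\mathcal Z$. Therefore the law of $(\theta,\mathcal Z)$ is invariant under simultaneous shifts of $y$ and $z$. Mass transport gives
\[
\E\sum_{z\in\mathcal Z}\theta(0,z)=\E\sum_{z\in\mathcal Z\cap[0,1)}\int_\R\theta(y,z)\,dy\le\lambda_\al t^{-2/3}.
\]
Integrate against $r\,dr$.
\end{proof}

\begin{lemma}\label{interp}
For every $\al$,
\begin{equation}\label{i1}
\E\Psi_1-\E\Psi_0=(\al^2-1)K_\al(t).
\end{equation}
For $\al=1$,
\begin{align}
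\E\Bigl[\int f(\Gamma_t(u))\,\nu_1(du)-f(\Gamma_t(0))\Bigr]&=2K_1(t),\label{i2}\\
\E\Bigl[\int\Gamma_t(u)^2\,\nu_1(du)-\Gamma_t(0)^2\Bigr]&=\E\int u^2\,\nu_0(du)+\int_0^tK_1(t')\,dt' .\label{i3}
\end{align}
\end{lemma}

\begin{proof}
To apply Proposition~\ref{limit}, first replace $du$ by the empirical measure of $d$ independent uniform points in $[-R,R]$. Condition on these points, on $\tilde f$ and on $\cL(0,-s;\cdot,0)$ when applying it. The identities obtained pass to the limit as $d\to\infty$ by the law of large numbers, and then as $R\to\infty$ by dominated convergence.

In the discrete setting, each weight $\nu(u)=\nu_r(\{u\})$ depends only on the increments of $Z_r$. Its derivative in $Z_r(v)$ is $\partial_v\nu(u)=b\nu(u)(\ind_{\{u=v\}}-\nu(v))$. For any bounded kernel $k$, symmetrization gives
\begin{equation}\label{sym}
\sum_{u,v}\partial_v\nu(u)\int_0^uk(v,z)\,dz=b\sum_{u<v}\nu(u)\nu(v)\int_u^v\bigl(k(v,z)-k(u,z)\bigr)dz .
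\end{equation}
For $k(v,z)=\sgn(v-z)J_t(v,z)$, the last integral is $\kappa_t(u,v)$.

\emph{Proof of \eqref{i1}.} For $r<1$,
\begin{equation}\label{dr}
\partial_r\Psi_r=\sum_u\nu(u)\Bigl(h_t(u)-h_t(0)-\frac r{\sqrt{1-r^2}}\tilde f(u)\Bigr).
\end{equation}
Take expectations. Use \eqref{A} for the increment of $h_t$, and Gaussian integration by parts for $\tilde f$. The covariance of $\tilde f(u)$ and $\tilde f(v)$ is $|u|+\int_0^u\sgn(v-z)\,dz$, and $\sum_v\partial_v\nu(u)=0$. Thus $\tilde f$ contributes $-r$ times \eqref{sym} with kernel $\sgn(v-z)$. The increment of $h_t$ contributes $r$ times \eqref{sym} with kernel $\sgn(v-z)(1+(\al^2-1)J_t(v,z))$. Only the term with $J_t$ remains. Integration in $r$ gives \eqref{i1}.

\emph{Proof of \eqref{i2}.} Differentiate \eqref{i1} at $\al=1$. The quantity $\Psi_0$ does not depend on $\al$, and $\partial_\al h_t(u)=f(\Gamma_t(u))$ wherever the exit is unique. By (I4), $K_\al(t)\to K_1(t)$ as $\al\to1$.

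\emph{Proof of \eqref{i3}.} Let $g\in C^2(\R)$ have $g(0)=0$ and compactly supported derivative. Put
\[
I_g=\int g'\,df=\int g''(w)\bigl(h_t(0)-f(w)\bigr)dw .
\]
Let $\Theta$ be a smooth bounded function, with bounded gradient, of the differences of finitely many values $h_t(y_j)$. Apply \eqref{A} to $(h_t(0)-f(w))\Theta$ and integrate against $g''(w)\,dw$. Since $\int g''=0$ and $\int g''(w)\sgn(\Gamma-w)\,dw=2g'(\Gamma)$,
\[
\E[I_g\Theta\,(h_t(u)-h_t(0))]=\int_0^u\Bigl(\sum_j\sgn(y_j-z)\E[I_g\Theta_j]+2\,\E[\Theta\,g'(\Gamma_t(z))]\Bigr)dz .
\]
Multiply \eqref{dr} by $I_g$ and use this with $\Theta=\nu(u)$. The terms with the sign kernel cancel against those from $\tilde f$, as before. Also $\E[I_g\Psi_0]=0$ by independence. Therefore
\[
\E[I_g\Psi_1]=2\int_0^1\E\int\Bigl(\int_0^ug'(\Gamma_t(z))\,dz\Bigr)\nu_r(du)\,dr .
\]
By the Cameron--Martin formula, $\frac12\E[I_g\Psi_1]$ is the derivative of $\E\Psi_1$ under $f\mapsto f+\eps g$. It equals $\E[\int g(\Gamma_t(u))\nu_1(du)-g(\Gamma_t(0))]$.

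Now let $g$ approach $u^2$ with $|g'(u)|\le2|u|$. The left side of \eqref{i3} then equals
\[
\int_0^1\E\int\Bigl(u^2+2\int_0^u(\Gamma_t(z)-z)\,dz\Bigr)\nu_r(du)\,dr .
\]
At $\al=1$, the increments of $h_t$ have the law of those of $\tilde f$, so the law of $\nu_r$ does not depend on $r$. This gives the first term in \eqref{i3}. For the second, apply \eqref{B} with $\Phi^t=\nu(u)$, followed by \eqref{sym}. The result is $\int_0^tK_1(t')\,dt'$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{const}}\label{s:done}

Let $b\to\infty$ in Lemma~\ref{interp}. By metric composition and scaling,
\[
\E\Psi_1\to\mu_\al\bigl((t+s)^{1/3}-t^{1/3}\bigr),\qquad \E\Psi_0\to\mu_1s^{1/3}=0 .
\]
The measure $\nu_1$ concentrates at the time-$0$ position $u^*$ of the unique geodesic from $(0,-s)$. Uniqueness of its exit implies that $\Gamma_t$ is continuous at $u^*$. Moreover, $(\Gamma_t(u^*),f)$ has the law of $(\Gamma_{t+s}(0),f)$. Hence \eqref{i1} for $\al\ne1$, and \eqref{i2} for $\al=1$, give
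\begin{equation}\label{Klim}
\lim_{b\to\infty}K_\al(t)=\tfrac34\Lambda_\al\bigl((t+s)^{1/3}-t^{1/3}\bigr).
\end{equation}
Take $t=1$ and combine this with Lemma~\ref{mt}. Letting $s\downarrow0$ gives $\Lambda_\al\le\lambda_\al$. With Proposition~\ref{upper}, we conclude that $\lambda_\al=\Lambda_\al$ for every $\al$.

Next let $b\to\infty$ in \eqref{i3} with $s=t=1$. Lemma~\ref{mt} dominates the time integral, so \eqref{Klim} yields
\[
\sigma^2(2^{4/3}-1)=\sigma^2+\tfrac9{16}\Lambda_1(2^{4/3}-2).
\]
Thus $\Lambda_1=\frac{16}9\sigma^2$, and part (a) is proved.

The upper bound in part (b) is Proposition~\ref{upper}. For the lower bound, fix $\delta>0$ and let $j=\lceil2\delta n^{2/3}/x_n\rceil$. Monotonicity of the exits and a union bound give
\[
q_n^{\al,\infty}(2\delta n^{2/3})\le j\,q_n^{\al,\infty}(x_n).
\]
Since $x_n=o(n^{2/3})$, (I5) implies $\liminf n^{2/3}q_n^{\al,\infty}(x_n)/x_n\ge q_\al(\delta)/(2\delta)$. Let $\delta\downarrow0$. \qed

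\appendix

\section{Regularity at a fixed number of levels}

\begin{lemma}\label{reg}
Fix $n$, $\al$, $p<\infty$, $\be_0>0$, and a compact set of starting points $x$.
\begin{enumerate}
\item[(i)] The quantities $|F_x|$, $\la|\ga_n|^p\ra_x$ and $\la|\cH|^p\ra_x$ are bounded by some $\Xi$, uniformly in $x$ and $\be\ge\be_0$. The same holds after a dilation of the noise with $|\eps|\le1$.
\item[(ii)] For $\be<\infty$, we have $F_x\in\mathbb D^{1,2}$ and $DF_x=\la D\cH\ra_x$. For $1\le i\le n$, the density $\pi_i^x$ of $\ga_i$ under $Q_x$ satisfies $\|\pi_i^x\|_\infty\le\Xi$.
\item[(iii)] For $\be<\infty$, both functionals $G$ in Section~\ref{s:finite} satisfy the hypotheses of Lemma~\ref{gen}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|B_i(r)|\le\Xi(1+|r|^{3/4})$; see \cite[Lemma~A.2]{RSZZ}. By Young's inequality,
\[
|\cH(\ga)+\ga_n-x|\le\Xi+\tfrac14(\ga_n-x).
\]
Bound the partition function below by the paths with $\ga_n-x\le1$, and integrate the upper bound over the simplex. This gives $|F_x|\le\Xi$ and $Q_x(\ga_n-x>\Xi+r)\le e^{-\be r/2}$ for $r\ge0$. The estimates are unchanged under bounded dilations.

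(ii) Restricted to $\ga_n\le R$, the free energy is a Lipschitz function of the noise, and its derivative is the Gibbs average of $D\cH$. Since $\|D\cH\|^2\le C(1+|\ga_n|)$, part (i) and the closedness of $D$ allow $R\to\infty$.

Let $\omega(r)$ be the largest oscillation of any $B_j$ on a unit interval within distance $|r|+C$ of the origin. Lognormal moments and a union bound give $e^{C\omega(r)}\le\Xi(1+|r|)$. Adding $a\in[0,1]$ to each of $\ga_i,\dots,\ga_n$ maps paths to paths, and changes $\cH$ by at most $C(1+\omega(\ga_n))$. Averaging over $a$ gives
\[
\pi_i^x(r)\le\bigl\la e^{C(1+\omega(\ga_n))}\ind\{r\le\ga_i\le r+1\}\bigr\ra_x\le\Xi .
\]

(iii) For translations, $A\,DG$ is, on each level, a linear combination of $\ind_{[a,b]}$ and the functions $\int_a^b\pi_i^z\,dz$. Here $\|\pi_i^z\|_2^2\le\|\pi_i^z\|_\infty$. For dilations, $v(0)=0$ removes the jump at the origin. Then $A\,DG$ is a linear combination of $DG$ and the functions $r\pi_i^0(r)$, whose squared $L^2$ norms are at most $\|\pi_i^0\|_\infty\la\ga_n^2\ra_0$. Parts (i) and (ii) finish the proof.
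\end{proof}

\section{Bounds on the KPZ scale}

\begin{lemma}\label{kpz}
Fix $\al\ge0$, $\be\in(0,\infty]$ and $x\in\R$. Then $\hat F(x)$ and $\la|u|\ra_{2N^2x}$ are bounded in $L^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By translation we may take $x=0$. For a function $g$ of the scaled exit $u$, let
\[
\mathcal G(g)=\frac1N\Bigl[\frac1\be\log\int e^{\be(H(\ga)-\ga_n+Ng(u))}d\ga-n\se(1)\Bigr],
\]
with a maximum when $\be=\infty$. This functional is convex and increasing, it commutes with adding constants, and $\hat F(0)=\mathcal G(\al f_n)$. We also have
\begin{equation}\label{split}
\mathcal G(g+k|u|)\le\max_\pm\mathcal G(g\pm ku)+\frac{\log2}{\be N}.
\end{equation}

We first treat the stationary case by the method of \cite{SV}. For fixed $k$, let $\la\cdot\ra^k$ be the Gibbs average for $g=f_n+ku$, and put $V(k)=\E\la|u|\ra^k<\infty$. This is the model of (I2) with $\vartheta=1-k/(2N)$. By Taylor expansion of $\se$, the mean $\E\mathcal G(f_n+ku)$ and its $k$-derivative $\E\la u\ra^k$ are $O(1)$. Also $\Var\mathcal G(f_n+ku)=2V(k)$.

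The exit is stochastically increasing in $k$, so $|V(k)-V(0)|\le|\E\la u\ra^k-\E\la u\ra^0|=O(1)$. By convexity, $\la|u|\ra^0\le\mathcal G(f_n+|u|)-\mathcal G(f_n)$. With \eqref{split}, this gives $V(0)\le C+C\sqrt{V(0)+C}$. Hence $V(0)=O(1)$, and $\mathcal G(f_n+ku)$ is bounded in $L^2$ for every fixed $k$.

Jensen's inequality in $f_n$ gives
\[
\mathcal G(ku)\le\E[\mathcal G(f_n+ku)\mid B_0,\dots,B_{n-1}].
\]
For any real $a$, we have $af_n(u)\le\Xi+|u|$ with the law of $\Xi$ independent of $n$. By \eqref{split}, the positive part of $\mathcal G(af_n+k|u|)$ is therefore bounded in $L^2$. Finally, convexity gives
\[
\mathcal G(\al f_n)\ge2\mathcal G(f_n)-\mathcal G((2-\al)f_n),\qquad
\la|u|\ra_0\le\mathcal G(\al f_n+|u|)-\mathcal G(\al f_n).
\]
Both assertions follow.
\end{proof}

\end{document}
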